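\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\fs}{\mathcal F}
\newcommand{\gs}{\mathcal G}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\tsub}{\mathrel{\tilde\subseteq}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title[A direct proof of the stability of unilateral minimality]
{A direct proof of the stability\\ of unilateral minimality properties\\
in fracture mechanics}
\author{Claude}
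\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giacomini and Ponsiglione that
unilateral minimality is preserved under $\Gamma$-convergence of the bulk and
surface energies and $\sigma$-convergence of the cracks. Competitors are built
explicitly from a reflection and a truncation. No blow-up, cell formula or
$\Gamma$-limit in $SBV$ is needed. We then extend the argument to Dirichlet
boundary conditions.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the limits of {\it unilateral minimizers} when both the
crack and the material vary along a sequence.

Consider a crack $K$ in a body $\Om\subseteq\R^N$, and a scalar displacement $u$
whose jump set $S(u)$ lies in $K$. Given a bulk energy density $f$ and a surface
energy density $g$, the pair $(u,K)$ is called a unilateral minimizer if
\begin{equation}\label{intromin}
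\int_\Om f(x,\nabla u)\,dx\le\int_\Om f(x,\nabla v)\,dx
+\int_{S(v)\setminus K}g(x,\nu)\,d\hn
\end{equation}
for all displacements $v$. Thus a competitor may jump across $K$ for free, and
pays only for the new crack that it opens. This is the equilibrium condition in
the model of quasistatic crack growth of Francfort and Marigo \cite{FM}. To
construct evolutions by time discretization, or to homogenize them, one has to
pass to the limit in \eqref{intromin}.

Dal Maso and Toader \cite{DMT} did so for planar cracks with a bounded number of
connected components, and Chambolle \cite{Ch} extended their result to planar
elasticity. Francfort and Larsen \cite{FL} removed the restrictions on dimension
and topology by their Transfer of Jump Sets, which moves the jumps of a
competitor onto the approximating cracks. Dal Maso, Francfort and Toader
\cite{DMFT} carried this method over to nonlinear elasticity. In these works the
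energy densities are fixed.

Varying densities $f_n$ and $g_n$ were treated by Giacomini and Ponsiglione
\cite{GP}, who introduced for this purpose the $\sigma$-convergence of cracks.
Their main theorem \cite[Theorem 6.2]{GP} states that the limit of unilateral
minimizers $(u_n,K_n)$ is a unilateral minimizer for the effective densities $f$
and $g$, and that the bulk energies converge. The proof takes the $\Gamma$-limit
in $SBV$ of the right-hand sides of \eqref{intromin}. After a coercive
perturbation, this limit is written as an integral by the global method for
relaxation \cite{BFLM}. Its two densities are then identified through cell
formulas and blow-up, at Lebesgue points and at jump points. This shows that
bulk and surface energies do not interact, as was known in the periodic case
\cite{BDV}. Integral representation is also the basis of the later vectorial
theory \cite{CDSZ,FPS}, and of the recent versions of $\sigma$-convergence for
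linearized elasticity \cite{CFS} and cohesive fracture \cite{CF}.

Here we prove the theorem of \cite{GP} directly from its hypotheses. The
$\Gamma$-limit in $SBV$, described in \cite[Theorem 4.1]{GP}, is neither used nor
computed. The proof rests on three observations.

The first is that {\it truncation at a vanishing level replaces blow-up}. Let
$T_\delta$ be the truncation at $\pm\delta$, and let $\phi$ be a Lipschitz
function equal to $u$ on most of $\Om$. If $\delta_n\to0$ slowly, then
$\phi+T_{\delta_n}(u_n-\phi)$ equals $u_n$ on most of $\Om$, and its jump part
tends to zero in total variation. Lipschitz approximation then gives the lower
bound for the bulk energy. The same truncation, used in the opposite direction,
inserts a Sobolev recovery sequence into a discontinuous competitor and creates
no new jump.

The second is that {\it the transfer of jumps is given by a formula}. Along a
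$C^1$ graph we can write $v=\chi v^1+(1-\chi)v^0$, where $\chi$ is the
characteristic function of one side, and $v^0,v^1$ do not jump across the graph.
The hypotheses provide recovery sequences $\chi_n$ for $\chi$. With a cut-off
function $\zeta$, the transferred competitor is
\[
v+\zeta\,(v^1-v^0)(\chi_n-\chi).
\]
The third is that the inclusion $S(u)\subseteq K$ in the limit follows from the
coarea formula and Fatou's lemma, since $\sigma$-convergence is defined through
characteristic functions.

The individual devices have a history. Reflecting the competitor and using level
sets are ideas of \cite{FL}, and recovery sequences of characteristic functions
are used to probe the $\sigma$-limit in \cite[Section 5]{GP}. Exhausting a jump
set by compact pieces of $C^1$ hypersurfaces is common in approximation theorems
such as \cite{DFP}. Lipschitz approximation was brought to semicontinuity
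problems by Acerbi and Fusco \cite{AF}, and to $SBV$ by Ambrosio \cite{A}. Step 2
of Proposition \ref{lower} is a weak form of lemmas of Kristensen \cite{K} and
Larsen \cite{L}, which are applied after a blow-up in \cite{GP} and \cite{Ba}.
We prove it by a usual averaging over the level (compare \cite{DMS}). Truncating
the difference of two functions is a classical tool in scalar problems, see
\cite{BM}. Our contribution is to combine these devices globally, so that only
textbook facts about $BV$ functions have to be quoted.

Section \ref{setting} lists these facts and the hypotheses. Section \ref{bulk}
deals with the bulk energy, and Section \ref{surface} with the jump sets. The
stability theorem is proved in Section \ref{stability}. Section \ref{boundary},
which is not needed for that proof, treats boundary conditions.

\section{The functional setting}\label{setting}

We fix a bounded open set $\Om\subseteq\R^N$ with Lipschitz boundary and an
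exponent $1<p<+\infty$. We write $|B|$ for the Lebesgue measure of $B$, and
$T_\delta(s):=\max\{-\delta,\min\{s,\delta\}\}$. A {\it rectifiable} set is a
Borel set which countably many $C^1$ hypersurfaces cover up to an $\hn$-null
set. The notation $H\tsub K$ means $\hn(H\setminus K)=0$.

The space $SBV^p(\Om)$ consists of the $u\in SBV(\Om)$ with $\nabla u\in L^p$ and
$\hn(S(u))<+\infty$. We write $u_n\weak u$ in $SBV^p(\Om)$ if $u_n\to u$ in
$L^1$, $\nabla u_n\weak\nabla u$ in $L^p$, and $\sup_n\hn(S(u_n))<+\infty$. The
$\{0,1\}$-valued functions in $SBV(\Om)$ form the set $P(\Om)$.

We use freely the calculus of \cite[Chapter 3]{AFP}. Sums, truncations and
products of bounded functions preserve $SBV^p$ and create no new jump points.
Sobolev functions have $\hn$-null jump sets, and $\nabla u=\nabla v$ a.e.\ on
$\{u=v\}$. Jump sets are rectifiable, and the normals to two rectifiable sets
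agree up to sign $\hn$-a.e.\ on their intersection. The extension by zero of
$u\in BV(\Om)$ lies in $BV(\R^N)$, and its jump on $\partial\Om$ is the trace of
$u$. Besides this we need two facts.

\step{Coarea formula} (\cite[Theorem 3.40]{AFP}). If $w\in BV(\Om)$, then
$1_{\{w>t\}}\in P(\Om)$ for a.e.\ $t$, and for every Borel set $B\subseteq\Om$
\begin{equation}\label{coarea}
|Dw|(B)=\int_\R\hn\big(S(1_{\{w>t\}})\cap B\big)\,dt.
\end{equation}

\step{Lipschitz approximation.} There is $c=c(N)$ such that, for every
$w\in BV(\R^N)$ and $\lambda>0$, some $c\lambda$-Lipschitz function $z$ satisfies
\begin{equation}\label{lip}
|\{z\ne w\}|\le\frac c\lambda\Big(\int_{\{|\nabla w|>\lambda\}}|\nabla w|\,dx
+|D^sw|(\R^N)\Big).
\end{equation}
Indeed, let $\mathcal M$ be the maximal operator. On
$\{\mathcal M|Dw|\le2\lambda\}$ the function $w$ agrees a.e.\ with a
$c\lambda$-Lipschitz function, and
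$|\{\mathcal M\mu>\lambda\}|\le c\mu(\R^N)/\lambda$ for every finite measure
$\mu\geq 0$ (see \cite[Section 6.6.2]{EG}). Taking
$\mu:=|\nabla w|1_{\{|\nabla w|>\lambda\}}dx+|D^sw|$ we have
$\mathcal M|Dw|\le\lambda+\mathcal M\mu$, and \eqref{lip} follows. In particular,
every $u\in BV(\Om)$ equals a Lipschitz function outside a set of arbitrarily
small measure.

\medskip
We come to the hypotheses, which are those of \cite[Section 6]{GP}. Let
$f_n,f:\Om\times\R^N\to[0,+\infty)$ be Carath\'eodory functions, and let
$g_n,g:\Om\times S^{N-1}\to[0,+\infty)$ be Borel functions, even in $\nu$. For
some $a_1,a_2\in L^1(\Om)$ and $\alpha,\beta>0$ they satisfy
\begin{equation}\label{growth}
a_1(x)+\alpha|\xi|^p\le f_n(x,\xi),\,f(x,\xi)\le a_2(x)+\beta|\xi|^p,
\qquad \alpha\le g_n(x,\nu),\,g(x,\nu)\le\beta,
\end{equation}
for a.e.\ $x$ and for $\hn$-a.e.\ $x$ respectively. For $u\in SBV^p(\Om)$, $B$
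measurable and $H$ rectifiable we set
\[
\fs_n(u,B):=\int_Bf_n(x,\nabla u)\,dx,\qquad
\gs_n(H):=\int_Hg_n(x,\nu_H)\,d\hn,
\]
and we define $\fs$ and $\gs$ likewise from $f$ and $g$. All $\Gamma$-limits
(see \cite{DM}) are taken in the strong topology of $L^1(\Om)$. We assume that
for every open set $A\subseteq\Om$:
\begin{itemize}
\item[(F)] the functionals equal to $\fs_n(\cdot,A)$ on $W^{1,p}(A)$ and to
$+\infty$ elsewhere $\Gamma$-converge, and the limit takes the value
$\fs(\phi,A)$ at every $\phi\in W^{1,p}(\Om)$;
\item[(G)] the functionals $\chi\mapsto\gs_n(S(\chi)\cap A)$ $\Gamma$-converge on
$P(\Om)$ to $\chi\mapsto\gs(S(\chi)\cap A)$.
\end{itemize}
These two conditions say that $f$ and $g$ are the effective densities of $(f_n)$
and $(g_n)$. The convergence of cracks is that of \cite[Definition 5.1]{GP}.

\begin{definition}[\bf $\sigma$-convergence]\label{sigma}
Let $K_n,K\subseteq\Om$ be rectifiable. Then $K_n$ {\it $\sigma$-converges} to $K$
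in $\Om$ if there is a density $h^-\ge0$ with the following properties.
\begin{itemize}
\item[($\sigma1$)] For every open $A\subseteq\Om$, the functionals
$\chi\mapsto\hn\big((S(\chi)\cap A)\setminus K_n\big)$ $\Gamma$-converge on
$P(\Om)$ to $\chi\mapsto\int_{S(\chi)\cap A}h^-(x,\nu)\,d\hn$.
\item[($\sigma2$)] A rectifiable set $H\subseteq\Om$ satisfies
$h^-(x,\nu_H(x))=0$ for $\hn$-a.e.\ $x\in H$ if and only if $H\tsub K$.
\end{itemize}
\end{definition}

The $\Gamma$-liminf inequality for a constant sequence shows that $h^-\le1$
$\hn$-a.e.\ on $S(\chi)$, for every $\chi\in P(\Om)$. Note also that (F), (G) and
$\sigma$-convergence pass to subsequences.

\section{Truncation and bulk energies}\label{bulk}

In this section we prove a lower and an upper bound for the bulk energies. Both
use the following choice of truncation levels.

\begin{lemma}\label{level}
Let $r_n\to r$ in $L^1(\Om)$. There exist $\delta_n>0$ with $\delta_n\to0$ such
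that the sets $D_n:=\{|r_n|<\delta_n\}$ satisfy
$|D_n\bigtriangleup\{r=0\}|\to0$.
\end{lemma}

\begin{proof}
Take $\delta_n:=\|r_n-r\|_{L^1}^{1/2}+1/n$. We have
\[
D_n\bigtriangleup\{r=0\}\subseteq\{|r_n-r|\ge\delta_n\}\cup\{0<|r|<2\delta_n\}.
\]
The first set on the right has measure at most $\delta_n$ by Chebyshev's
inequality, and the measure of the second tends to zero.
\end{proof}

The lower bound is stated on varying measurable sets, because in this form it
also yields the upper bound.

\begin{proposition}[\bf lower bound]\label{lower}
Let $u_n\weak u$ in $SBV^p(\Om)$, and let $B_n,B\subseteq\Om$ be measurable sets
with $|B\setminus B_n|\to0$. Then
\[
\fs(u,B)\le\liminf_{n}\fs_n(u_n,B_n).
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we assume that $\fs_n(u_n,B_n)$ has a limit $\ell$.
Since $f(x,\nabla u)$ is integrable, we may remove from $B$ a set of small
measure. So we may also assume that $u=\phi$ on $B$, with $\phi$ Lipschitz.

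\step{Step 1: Making the jumps small.}
Apply Lemma \ref{level} to $r_n:=u_n-\phi$, so that $|B\setminus D_n|\to0$. Let
$w_n:=T_{\delta_n}(r_n)$, extended by zero outside $\Om$. Then $\phi+w_n=u_n$ on
$D_n$, the gradients $\nabla w_n$ are bounded in $L^p$, and
\begin{equation}\label{smalljump}
|D^sw_n|(\R^N)\le2\delta_n\big(\hn(S(u_n))+\hn(\partial\Om)\big)\to0.
\end{equation}

\step{Step 2: Removing the jumps.}
Fix $\eps>0$ and set
$\theta_n(\lambda):=\lambda^{p-1}\int_{\{|\nabla w_n|>\lambda\}}|\nabla w_n|\,dx$.
By Fatou's lemma and Fubini's theorem,
\[
\int_0^\infty\liminf_n\theta_n(\lambda)\,\frac{d\lambda}\lambda
\le\frac1{p-1}\sup_n\|\nabla w_n\|_{L^p}^p<+\infty.
\]
As $d\lambda/\lambda$ has infinite mass near $+\infty$, there is
$\lambda\ge1+\|\nabla\phi\|_\infty$ with $c\liminf_n\theta_n(\lambda)<\eps$. By
\eqref{lip} and \eqref{smalljump}, along a further subsequence there are
$c\lambda$-Lipschitz functions $z_n$ with
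\[
|\{z_n\ne w_n\}|\le\eps\lambda^{-p}.
\]
Replacing $z_n$ by $T_{\delta_n}(z_n)$, we may assume that $|z_n|\le\delta_n$.
Hence the functions $\phi_n:=\phi+z_n$ converge uniformly to $\phi$, satisfy
$|\nabla\phi_n|\le(c+1)\lambda$, and equal $u_n$ on $D_n\cap\{z_n=w_n\}$.

\step{Step 3: Conclusion.}
Choose an open set $A$ with $B\subseteq A\subseteq\Om$ and
$|A\setminus B|\le\eps\lambda^{-p}$. We have $\nabla\phi_n=\nabla u_n$ a.e.\ on
$B_n\cap\{\phi_n=u_n\}$. The rest of $A$ is contained in
\[
(A\setminus B)\cup(B\setminus B_n)\cup(B\setminus D_n)\cup\{z_n\ne w_n\},
\]
which has measure at most $3\eps\lambda^{-p}$ for large $n$. By (F) and
\eqref{growth},
\[
\fs(u,B)\le\fs(\phi,A)\le\liminf_n\fs_n(\phi_n,A)
\le\ell+\sup_{|Y|\le3\eps}\int_Ya_2\,dx+3\beta(c+1)^p\eps.
\]
The last two terms vanish as $\eps\to0$.
\end{proof}

\begin{proposition}[\bf upper bound]\label{upper}
Let $v_n,v\in SBV^p(\Om)$ with $v_n\to v$ in $L^1$ and $\nabla v_n\to\nabla v$
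strongly in $L^p$. For every $\eps>0$ there exist $\hat v_n\in SBV^p(\Om)$ such
that $\|\hat v_n-v_n\|_\infty\to0$,
\[
S(\hat v_n)\tsub S(v_n),\qquad\text{and}\qquad
\limsup_n\fs_n(\hat v_n,\Om)\le\fs(v,\Om)+\eps.
\]
\end{proposition}

\begin{proof}
Choose a Lipschitz function $\phi$ such that $B:=\{\phi=v\}$ satisfies
$\int_{\Om\setminus B}(a_2+\beta|\nabla v|^p)\,dx\le\eps$. By (F) there are
$\phi_n\in W^{1,p}(\Om)$ with $\phi_n\to\phi$ in $L^1$ and
$\fs_n(\phi_n,\Om)\to\fs(\phi,\Om)$. By \eqref{growth}, $\phi_n\weak\phi$ in
$SBV^p(\Om)$. Apply Lemma \ref{level} to $r_n:=\phi_n-v_n$, so that
$|D_n\bigtriangleup B|\to0$, and set
\[
\hat v_n:=v_n+T_{\delta_n}(\phi_n-v_n).
\]
Then $|\hat v_n-v_n|\le\delta_n$ and $S(\hat v_n)\tsub S(v_n)$. Moreover
$\nabla\hat v_n=\nabla\phi_n$ a.e.\ on $D_n$, and $\nabla\hat v_n=\nabla v_n$
a.e.\ elsewhere. The strong convergence of $\nabla v_n$ and \eqref{growth} give
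$\limsup_n\fs_n(\hat v_n,\Om\setminus D_n)\le\eps$. On the other hand,
Proposition \ref{lower}, applied to $\phi_n$ on the sets $\Om\setminus D_n$ and
$\Om\setminus B$, gives
\[
\limsup_n\fs_n(\hat v_n,D_n)
=\fs(\phi,\Om)-\liminf_n\fs_n(\phi_n,\Om\setminus D_n)
\le\fs(\phi,B)=\fs(v,B).
\]
Adding the two estimates concludes the proof.
\end{proof}

\section{Jump sets and $\sigma$-convergence}\label{surface}

In this section $K_n$ $\sigma$-converges to $K$ in $\Om$. We first give a
criterion for jumps to lie in $K$.

\begin{proposition}[\bf admissibility]\label{admissible}
Let $u_n,u\in SBV^p(\Om)$ with $u_n\to u$ in $L^1$, and let $Z\subseteq S(u)$ be a
Borel set. If
\begin{equation}\label{criterion}
\inf\Big\{\limsup_n|Du_n|(A\setminus K_n):\ A\text{ open},\
Z\subseteq A\subseteq\Om\Big\}=0,
\end{equation}
then $Z\tsub K$. In particular, if $u_n\weak u$ in $SBV^p(\Om)$ and
$S(u_n)\tsub K_n$, then $S(u)\tsub K$.
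\end{proposition}

\begin{proof}
We may assume that $u_n\to u$ a.e. Then, for a.e.\ $t$, the functions
$\chi_n^t:=1_{\{u_n>t\}}$ and $\chi^t:=1_{\{u>t\}}$ belong to $P(\Om)$, and
$\chi^t_n\to\chi^t$ in $L^1$. For open $A\supseteq Z$, property ($\sigma1$) gives
\[
\int_{S(\chi^t)\cap Z}h^-(x,\nu)\,d\hn\le
m_A(t):=\liminf_n\hn\big((S(\chi_n^t)\cap A)\setminus K_n\big).
\]
By Fatou's lemma and \eqref{coarea},
$\int_\R m_A\,dt\le\limsup_n|Du_n|(A\setminus K_n)$. By \eqref{criterion} there
are sets $A_k$ with $\inf_km_{A_k}=0$ a.e., so the integral of $h^-$ above
vanishes for a.e.\ $t$. For such $t$, ($\sigma2$) gives $S(\chi^t)\cap Z\tsub K$.
Using \eqref{coarea} again,
\[
\int_{Z\setminus K}|u^+-u^-|\,d\hn=|Du|(Z\setminus K)=0.
\]
Since $u^+\ne u^-$ $\hn$-a.e.\ on $S(u)$, we conclude that $Z\tsub K$.

In the particular case we have
$|Du_n|(A\setminus K_n)\le\int_A|\nabla u_n|\,dx
\le\|\nabla u_n\|_{L^p}|A|^{1-1/p}$.
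As $|S(u)|=0$, condition \eqref{criterion} holds with $Z=S(u)$.
\end{proof}

Next we move the jumps of a competitor. The bulk densities play no role here.

\begin{proposition}[\bf transfer of jumps]\label{transfer}
Let $v\in SBV^p(\Om)\cap L^\infty(\Om)$ and $\eps>0$. There exist
$v_n\in SBV^p(\Om)$ such that $v_n\to v$ in $L^1$, $\nabla v_n\to\nabla v$
strongly in $L^p$, and
\[
\limsup_n\gs_n(S(v_n)\setminus K_n)\le\gs(S(v)\setminus K)+3\beta\eps.
\]
\end{proposition}

\begin{proof}
The construction takes three steps.

\step{Step 1: Reflection.}
Up to an $\hn$-null set, $S(v)$ is covered by countably many graphs of functions
in $C^1_c(\R^{N-1})$, each in its own orthonormal coordinates. By inner
regularity there are disjoint compact sets $C_1,\dots,C_m\subseteq S(v)$ such that
\begin{equation}\label{exhaust}
\hn\Big(S(v)\setminus\bigcup_jC_j\Big)<\eps,
\end{equation}
each $C_j$ lies in one such graph $M_j=\{x_N=\gamma_j(x')\}$, and either
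$C_j\subseteq K$ or $C_j\cap K=\emptyset$.

Let $\chi_j$ be the characteristic function of $\{x_N>\gamma_j(x')\}$. The map
$R_j(x',x_N):=(x',2\gamma_j(x')-x_N)$ is a bi-Lipschitz $C^1$ involution, which
fixes $M_j$ and exchanges its two sides. Extend $v$ by zero outside $\Om$ and put
\[
v_j^1:=\chi_jv+(1-\chi_j)\,v\circ R_j,\qquad
v_j^0:=(1-\chi_j)v+\chi_j\,v\circ R_j.
\]
Both functions are invariant under $R_j$, so each has equal traces on the two
sides of $M_j$. Restricting everything to $\Om$, we get $\chi_j\in P(\Om)$,
$v_j^0,v_j^1\in SBV^p(\Om)\cap L^\infty(\Om)$, and
\begin{equation}\label{split}
v=\chi_jv_j^1+(1-\chi_j)v_j^0,\qquad
\hn\big((S(v_j^0)\cup S(v_j^1))\cap C_j\big)=0.
\end{equation}
The set $\Sigma_j:=S(v)\cup S(v_j^0)\cup S(v_j^1)\cup S(\chi_j)$ has finite
$\hn$-measure. Hence there are disjoint open sets $U_j$ with
$C_j\subseteq U_j\subseteq\Om$ and
\begin{equation}\label{thin}
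\hn\big((\Sigma_j\cap U_j)\setminus C_j\big)<\eps/m.
\end{equation}
Fix $\zeta_j\in C_c^\infty(U_j;[0,1])$ equal to $1$ in a neighborhood of $C_j$.

\step{Step 2: Choice of the new interfaces.}
There are $\chi_{j,n}\in P(\Om)$ with $\chi_{j,n}\to\chi_j$ in $L^1$ and
\begin{equation}\label{cost}
\limsup_n\gs_n\big((S(\chi_{j,n})\cap U_j)\setminus K_n\big)
\le\gs(C_j\setminus K)+\beta\eps/m.
\end{equation}
Indeed, if $C_j\cap K=\emptyset$, take a recovery sequence for $\chi_j$ in (G),
with $A=U_j$. The left-hand side is then at most $\gs(M_j\cap U_j)$, and
\eqref{cost} follows from \eqref{thin}. If $C_j\subseteq K$, take a recovery
sequence in ($\sigma1$) instead. The left-hand side is then at most
$\beta\int_{M_j\cap U_j}h^-\,d\hn$. Since $h^-\le1$, and $h^-=0$ on $C_j$ by
($\sigma2$), this is at most $\beta\eps/m$.

\step{Step 3: The competitors.}
Define
\begin{equation}\label{formula}
v_n:=v+\sum_{j=1}^m\zeta_j\,(v_j^1-v_j^0)\,(\chi_{j,n}-\chi_j)\in SBV^p(\Om).
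\end{equation}
We have
$\nabla v_n-\nabla v=\sum_j(\chi_{j,n}-\chi_j)\nabla\big(\zeta_j(v_j^1-v_j^0)\big)$.
By dominated convergence, $v_n\to v$ in $L^1$ and $\nabla v_n\to\nabla v$ in
$L^p$. Outside the supports of the $\zeta_j$ we have $v_n=v$, while in $U_j$, by
\eqref{split},
\[
v_n=(1-\zeta_j)v+\zeta_j\big(\chi_{j,n}v_j^1+(1-\chi_{j,n})v_j^0\big).
\]
The first term vanishes near $C_j$, and $v_j^0,v_j^1$ do not jump on $C_j$.
Therefore
\[
S(v_n)\cap U_j\tsub S(\chi_{j,n})\cup(\Sigma_j\setminus C_j).
\]
Together with \eqref{exhaust} and \eqref{thin}, this gives
\[
\gs_n(S(v_n)\setminus K_n)\le2\beta\eps
+\sum_{j=1}^m\gs_n\big((S(\chi_{j,n})\cap U_j)\setminus K_n\big).
\]
We conclude by \eqref{cost}, because the $C_j$ are disjoint subsets of $S(v)$.
\end{proof}

\section{Stability of unilateral minimizers}\label{stability}

We can now prove \cite[Theorem 6.2]{GP}.

\begin{definition}[\bf unilateral minimizers]
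Let $u\in SBV^p(\Om)$ and let $K\subseteq\Om$ be rectifiable. The pair $(u,K)$ is
a {\it unilateral minimizer} for $f$ and $g$ if $S(u)\tsub K$ and
\[
\fs(u,\Om)\le\fs(v,\Om)+\gs(H\setminus K)
\]
whenever $v\in SBV^p(\Om)$ and $H\subseteq\Om$ is rectifiable with
$K\cup S(v)\tsub H$.
\end{definition}

The best choice of $H$ is $K\cup S(v)$, so this inequality is equivalent to
\eqref{intromin}.

\begin{theorem}\label{main}
Assume \eqref{growth}, {\rm(F)} and {\rm(G)}. Let $(u_n,K_n)$ be unilateral
minimizers for $f_n$ and $g_n$. Suppose that $u_n\weak u$ in $SBV^p(\Om)$ and
that $K_n$ $\sigma$-converges to $K$ in $\Om$. Then $(u,K)$ is a unilateral
minimizer for $f$ and $g$, and
\[
\lim_n\int_\Om f_n(x,\nabla u_n)\,dx=\int_\Om f(x,\nabla u)\,dx.
\]
\end{theorem}

\begin{proof}
Proposition \ref{admissible} gives $S(u)\tsub K$. Let $v\in SBV^p(\Om)$ be
bounded and let $\eps>0$. Take $v_n$ from Proposition \ref{transfer}, and then
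$\hat v_n$ from Proposition \ref{upper}. Since $S(\hat v_n)\tsub S(v_n)$, the
minimality of $(u_n,K_n)$ gives
\[
\fs_n(u_n,\Om)\le\fs_n(\hat v_n,\Om)+\gs_n(S(v_n)\setminus K_n).
\]
Let $n\to\infty$ and then $\eps\to0$. With Proposition \ref{lower} we obtain
\begin{equation}\label{chain}
\fs(u,\Om)\le\liminf_n\fs_n(u_n,\Om)\le\limsup_n\fs_n(u_n,\Om)
\le\fs(v,\Om)+\gs(S(v)\setminus K).
\end{equation}
This extends to every $v\in SBV^p(\Om)$, because $S(T_kv)\subseteq S(v)$ and
$\fs(T_kv,\Om)\to\fs(v,\Om)$ as $k\to\infty$ by dominated convergence. Hence
$(u,K)$ is a unilateral minimizer. The choice $v=u$ in \eqref{chain} gives the
convergence of the bulk energies.
\end{proof}

\begin{remark}
In \cite{GP} it is also assumed that $\sup_n\hn(K_n)<+\infty$. This bound serves
to extract $\sigma$-convergent subsequences, but the proof above does not use it.
\end{remark}

\begin{remark}[\bf Transfer of Jump Sets]
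If $\sup_n\hn(K_n)<+\infty$, we also recover \cite[Theorem 6.4]{GP}. Given
$v\in SBV^p(\Om)$, apply Propositions \ref{transfer} and \ref{upper} to $T_kv$
with $\eps=1/k$. A diagonal argument gives $v_n\to v$ in $L^1$ with
\[
\limsup_n\fs_n(v_n,\Om)\le\fs(v,\Om),\qquad
\limsup_n\gs_n(S(v_n)\setminus K_n)\le\gs(S(v)\setminus K).
\]
By \eqref{growth} and Ambrosio's compactness theorem \cite[Theorem 4.8]{AFP},
applied to the truncations of $v_n$, we have $v_n\weak v$ in $SBV^p(\Om)$.
Proposition \ref{lower} then gives $\fs_n(v_n,\Om)\to\fs(v,\Om)$.
\end{remark}

\section{Stability with boundary conditions}\label{boundary}

The application to crack growth in composites relies on a variant of Theorem
\ref{main} with Dirichlet data \cite[Theorem 7.3]{GP}. The same constructions
prove it.

Split $\partial\Om$ into Borel sets $\partial_D\Om$ and $\partial_N\Om$. For
$v\in SBV^p(\Om)$ and $\psi\in W^{1,p}(\Om)$ let $S^\psi(v)$ be the union of $S(v)$
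and of the points of $\partial_D\Om$ where the traces of $v$ and $\psi$ differ.
Given a rectifiable set $K\subseteq\Omb$, we call $(u,K)$ a unilateral minimizer
{\it with datum $\psi$} if $S^\psi(u)\tsub K$ and
\[
\fs(u,\Om)\le\fs(v,\Om)+\gs(S^\psi(v)\setminus K)
\qquad\text{for all }v\in SBV^p(\Om).
\]
The densities $g_n$ are now given on $\Omb\times S^{N-1}$, where they satisfy
\eqref{growth}. As in \cite{GP}, we fix a bounded open set $\Om'\supseteq\Omb$ and
extend them by the value $\beta+1$ to $\Om'\setminus\Omb$. We assume (F) in $\Om$
and (G) in $\Om'$, with $g\le\beta+1$.

\begin{theorem}
Let $(u_n,K_n)$ be unilateral minimizers for $f_n$ and $g_n$ with data $\psi_n$.
Suppose that $\psi_n\to\psi$ strongly in $W^{1,p}(\Om)$, that $u_n\weak u$ in
$SBV^p(\Om)$, and that $K_n$ $\sigma$-converges in $\Om'$ to $K\subseteq\Omb$.
Then $(u,K)$ is a unilateral minimizer for $f$ and $g$ with datum $\psi$, and
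$\fs_n(u_n,\Om)\to\fs(u,\Om)$.
\end{theorem}

\begin{proof}
We adapt Propositions \ref{admissible}, \ref{transfer} and \ref{upper} in turn.

\step{Step 1: Admissibility.}
For $k\in\N$, extend $y_n:=T_k(u_n-\psi_n)$ and $y:=T_k(u-\psi)$ by zero to
$\Om'$. Since $S(y_n)\tsub K_n\cup\partial_N\Om$, for every open $A\subseteq\Om'$
\[
|Dy_n|(A\setminus K_n)\le\|\nabla y_n\|_{L^p}|A|^{1-1/p}
+k\,\hn(A\cap\partial_N\Om).
\]
By outer regularity, \eqref{criterion} holds for $y_n$ in $\Om'$ with
$Z:=S(y)\setminus\partial_N\Om$. The proof of Proposition \ref{admissible} needs
no regularity of the domain, so $Z\tsub K$. As $k$ varies, the sets $Z$ cover
$\hn$-almost all of $S^\psi(u)$. Hence $S^\psi(u)\tsub K$.

\step{Step 2: Transfer of jumps.}
Let $w\in SBV^p(\Om)$ be bounded and let $\eps>0$. We claim that there are
$w_n\in SBV^p(\Om)$ with $w_n\to w$ in $L^1$, $\nabla w_n\to\nabla w$ in $L^p$, and
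\begin{equation}\label{bdrycost}
\limsup_n\gs_n(S^0(w_n)\setminus K_n)\le\gs(S^0(w)\setminus K)+4(\beta+1)\eps.
\end{equation}
We repeat the proof of Proposition \ref{transfer} for $w$, exhausting $S^0(w)$ by
compact sets $C_j$, each contained in $\Om$ or in $\partial_D\Om$. The interior
pieces are treated as before. The boundary pieces need not lie in $C^1$ graphs.
Instead, we choose them so that $e_j\cdot\nu_\Om\ge\beta/(\beta+1)$ on $C_j$ for
some unit vector $e_j$, where $\nu_\Om$ is the outer normal. For these pieces we
take
\[
\chi_j:=1_\Om,\qquad v_j^1:=w,\qquad v_j^0:=0,\qquad
\Sigma_j:=S(w)\cup\partial\Om,\qquad U_j\subseteq\Om'.
\]
The recovery sequences $\chi_{j,n}\in P(\Om')$ satisfy \eqref{cost} with $\beta+1$
in place of $\beta$. Formula \eqref{formula} defines $w_n$ in $\Om$, with the
required convergence.

Fix a boundary piece. Let $\chi_{j,n}^{\rm ext}$ be the trace of $\chi_{j,n}$ on
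$\partial\Om$ from outside, and let $Y_n:=C_j\cap\{\chi_{j,n}^{\rm ext}=1\}$. Near
$C_j$ we have $w_n=\chi_{j,n}w$ in $\Om$. At $\hn$-a.e.\ point of $C_j$ outside
$S(\chi_{j,n})\cup Y_n$ both traces of $\chi_{j,n}$ vanish, and so does the trace
of $w_n$. Thus
\begin{equation}\label{bdryjump}
S^0(w_n)\cap U_j\tsub(\Sigma_j\setminus C_j)\cup(S(\chi_{j,n})\cap\Omb)\cup Y_n.
\end{equation}
Apply the Gauss--Green formula to $\zeta_j\chi_{j,n}e_j$ in $\Om'\setminus\Omb$,
where $\chi_{j,n}\to0$ in $L^1$. With \eqref{thin}, it gives
\[
\frac{\beta}{\beta+1}\hn(Y_n)-\frac\eps m
\le\int_{\partial\Om}\zeta_j\chi_{j,n}^{\rm ext}\,e_j\cdot\nu_\Om\,d\hn
\le\hn\big((S(\chi_{j,n})\cap U_j)\setminus\Omb\big)+o(1).
\]
Since $g_n\le\beta$ on $\Omb$ and $g_n=\beta+1$ outside, we deduce
\[
\gs_n(Y_n)\le\gs_n\big((S(\chi_{j,n})\cap U_j)\setminus\Omb\big)
+(\beta+1)\eps/m+o(1).
\]
Recalling that $K_n\subseteq\Omb$, we obtain from \eqref{bdryjump}
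\[
\gs_n\big((S^0(w_n)\cap U_j)\setminus K_n\big)
\le\gs_n\big((S(\chi_{j,n})\cap U_j)\setminus K_n\big)+2(\beta+1)\eps/m+o(1).
\]
Summing over all pieces and using \eqref{exhaust} and \eqref{cost} proves
\eqref{bdrycost}.

\step{Step 3: Conclusion.}
Let $v\in SBV^p(\Om)$ be such that $w:=v-\psi$ is bounded, and put
$v_n:=\psi_n+w_n$. These functions satisfy the assumptions of Proposition
\ref{upper}. In its proof, truncate at the variable level
$d_n(x):=\min\{\delta_n,\operatorname{dist}(x,\partial\Om)\}$ instead of
$\delta_n$. This changes $D_n$ by a set of vanishing measure. Outside the new set
$D_n$ we have $\nabla\hat v_n=\nabla v_n\pm\nabla d_n$, and $\nabla d_n\to0$ in
$L^p$. So the conclusions of the proposition still hold, and now $\hat v_n$ has
the same trace as $v_n$. Hence $S^{\psi_n}(\hat v_n)\tsub S^0(w_n)$.

Testing the minimality of $(u_n,K_n)$ with $\hat v_n$ and using \eqref{bdrycost},
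we obtain \eqref{chain} with $S^\psi(v)$ in place of $S(v)$. It extends to every
$v\in SBV^p(\Om)$ through the approximations $\psi+T_k(v-\psi)$. This is the
minimality of $(u,K)$, and $v=u$ gives the convergence of the bulk energies.
\end{proof}

\end{document}
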